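# Asymptotically optimal high-dimensional quantum random access codes and the suboptimality of mutually unbiased bases

Claude

*Autonomous unpublished manuscript*

## Abstract

In an $n^{(d)}\to1$ quantum random access code (QRAC), $n$ dits are stored in one qudit so that any one of them can be guessed later. Mutually unbiased bases (MUBs) are the optimal measurements for two inputs. For many inputs, neither the size of the optimum in high dimension nor the optimality of MUBs has been settled. Here we prove that the maximum success probability over all measurements is $1/n+(1/2+o(1))/\sqrt d$ when $n\to\infty$ and $d/n^2\to\infty$. This halves the correction term in the best known upper bound, and explicit block-diagonal bases attain it. We also prove, for every prime power dimension, the pattern of operational inequivalence of Galois MUBs conjectured by Miao *et al.* Finally, we disprove the conjecture that MUBs are optimal. Once $n$ exceeds an absolute constant, no set of $n$ MUBs is optimal in any dimension. In sufficiently large dimensions this already holds for every $n\ge15$.

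## I. Introduction

One qudit carries no more accessible information than one dit. It can nevertheless be more useful when the receiver chooses which part of the sender's data to read. Quantum random access codes (QRACs) measure this effect [1], and they underlie semi-device-independent protocols such as key distribution [2].

High-dimensional $n^{(d)}\to1$ QRACs were studied by Tavakoli *et al.* [3]. The classical optimum $P^C_{nd}$ is known [4]. The quantum optimum $P^Q_{nd}$ is known for $n=2$, where it is attained exactly by mutually unbiased bases (MUBs) [5]. For more inputs, general upper bounds were given by de Vicente [6] and by Farkas, Miklin and Tavakoli [7]. To our knowledge, the best bound in high dimension is that of Ref. [7],

$$P^Q_{nd}\le\frac1n\left(1+\frac{n-1}{\sqrt d}\right).\tag{1}$$

MUBs have been conjectured to remain optimal for $n\ge3$ [3,8], and a special class of MUBs was proposed as optimal in Ref. [9]. Different sets of MUBs can, however, perform differently. This is called the operational inequivalence of MUBs (OI-MUBs) [8,10].

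The closest earlier work is by Miao *et al.* [11], who derived the success probability for three MUBs. They conjectured that triples of Galois MUBs give two different values when $d\equiv1\pmod4$ and one value otherwise. They verified this for primes up to 1000 and prime powers up to 100. They also found numerically that perturbed bases outperform Galois triples for $d=9,16,17$. Whether other MUBs are optimal was left open.

In this paper, we first determine the optimum asymptotically:

$$P^Q_{nd}=\frac1n+\frac{1/2+o(1)}{\sqrt d}\qquad(n\to\infty,\ d/n^2\to\infty).\tag{2}$$

The upper bound holds for arbitrary positive operator-valued measures (POVMs), and the matching construction uses orthonormal bases. Second, we prove the OI-MUBs conjecture of Ref. [11] in all prime power dimensions. Third, we show that MUBs of any kind achieve a vanishing fraction of the optimal gain over $1/n$ as $n\to\infty$, uniformly in $d$. The reason is that Alice gains more from one pair of measurement vectors with a large overlap than from many pairs with small overlaps.

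## II. Maximum success probability of $n^{(d)}\to1$ QRACs with arbitrary measurements

### A. Success probability and excess

Alice receives independent uniform dits $x_1,\dots,x_n$ and sends one qudit. Bob receives a uniform index $i$ and guesses $x_i$ using a $d$-outcome POVM $\{M^{(i)}_a\}$ on $\mathbb C^d$. The operators $A_i=M^{(i)}_{x_i}$ are independent and satisfy

$$0\le A_i\le I,\qquad \mathbb EA_i=I/d,\qquad \mathbb E\operatorname{tr}A_i^2\le\mathbb E\operatorname{tr}A_i=1.\tag{3}$$

Alice's best state is a top eigenvector of $\sum_iA_i$. The success probability is therefore

$$P=\frac{1+\Delta}{n},\qquad\Delta=\mathbb E\Big\|\sum_iA_i\Big\|-1.\tag{4}$$

Here $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ will denote the Frobenius norm. We call $\Delta$ the *excess*. Let $\Delta^Q$ be its maximum over all POVMs. Let $\Delta^M$ be its maximum over all sets of $n$ MUBs. This is defined when such a set exists, which requires $n\le d+1$.

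If Bob always uses the computational basis, the norm in Eq. (4) is the largest multiplicity of a symbol in Alice's string. This is the optimal classical strategy [4]. Its excess $\Delta^C$ is at least the probability of a repeated symbol, so

$$\Delta^Q\ge\Delta^C\ge1-e^{-n(n-1)/(2d)}.\tag{5}$$

In the rest of this section we assume $3\le n\le d$.

### B. Reduction to the largest overlap

We start from a Gram matrix, as in Ref. [7]. For positive semidefinite $Y_1,\dots,Y_r$, put $T=(\sqrt{Y_1}\ \cdots\ \sqrt{Y_r})$. Then $\sum_jY_j=TT^\dagger$ has the same norm as $T^\dagger T$, whose blocks are $\sqrt{Y_j}\sqrt{Y_l}$. Let $K_Y$ be $T^\dagger T$ with its diagonal blocks set to zero. Then

$$\Big\|\sum_jY_j\Big\|-\max_j\|Y_j\|\le\|K_Y\|\le\Big(\sum_{j\ne l}\operatorname{tr}Y_jY_l\Big)^{1/2}.\tag{6}$$

In particular, $\Delta\le\mathbb E\|K\|$ with $K=K_A$.

Write $K^2=D+B$, where $D$ is block diagonal and $B$ has zero diagonal blocks. Their blocks are

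$$D_i=\sum_{j\ne i}\sqrt{A_i}A_j\sqrt{A_i},\qquad B_{ik}=\sum_{j\ne i,k}\sqrt{A_i}A_j\sqrt{A_k}\quad(i\ne k).$$

We have $\|B\|_2^2=\sum_{i\ne k}\sum_{j,l\notin\{i,k\}}\operatorname{tr}(A_iA_jA_kA_l)$. By Eq. (3), a term with $j=l$ has mean at most $d^{-2}$, and a term with $j\ne l$ has mean $d^{-3}$. Hence

$$\mathbb E\|B\|_2\le\frac\beta d,\qquad\beta=\sqrt{n(n-1)(n-2)\Big(1+\frac{n-3}d\Big)}\le\sqrt2\,n^{3/2}.\tag{7}$$

Define the overlaps $w_{ij}=\|\sqrt{A_i}\sqrt{A_j}\|$ and their maximum $W=\max_{i<j}w_{ij}$. Applying Eq. (6) to the summands of each $D_i$ gives

$$\|D\|\le W^2+\sqrt Z,\qquad Z=\sum_{i,j,l\ \text{distinct}}\operatorname{tr}(A_iA_jA_iA_l).$$

Every term of $Z$ is nonnegative, and Eq. (3) gives $\mathbb EZ\le n^3/d^2$. Since $\|K\|^2\le\|D\|+\|B\|_2$, we have $\|K\|\le W+(\sqrt Z+\|B\|_2)^{1/2}$. Jensen's inequality now yields

$$\Delta\le\mathbb EW+\sqrt{1+\sqrt2}\;\theta,\qquad\theta=\frac{n^{3/4}}{\sqrt d}.\tag{8}$$

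### C. A Poisson estimate

We need an elementary estimate of Chen–Stein type (compare Ref. [12]). For each pair $e=\{i,j\}$, let $E_e$ be an event depending only on $x_i$ and $x_j$. Put $\pi_e=\Pr(E_e)$, $\mu=\sum_e\pi_e$ and $\pi_*=\max_e\pi_e$. Write $e\sim f$ when two distinct pairs share an index. We claim that

$$e^{-\mu}-n\pi_*\mu\le\Pr(\text{no }E_e\text{ occurs})\le e^{-\mu}+\sum_{e\sim f}\Pr(E_e\cap E_f).\tag{9}$$

To prove this, order the pairs. Let $Q_e$ be the event that no $E_f$ with $f<e$ occurs. Let $Q'_e\supseteq Q_e$ be the event that no such $E_f$ with $f$ disjoint from $e$ occurs. Since $E_e$ is independent of $Q'_e$,

$$\pi_e\Pr(Q_e)-\sum_{f<e,\,f\sim e}\Pr(E_e\cap E_f)\le\Pr(E_e\cap Q_e)\le\pi_e\Pr(Q_e)+\pi_e\sum_{f<e,\,f\sim e}\pi_f.$$

Subtract these inequalities from $\Pr(Q_e)$ and iterate over $e$. The probability in Eq. (9) is then at most $\prod_e(1-\pi_e)+\sum_{e\sim f}\Pr(E_e\cap E_f)$. It is at least $\prod_e(1-\pi_e)-(n-2)\pi_*\mu$, because each pair meets $2(n-2)$ others. Finally,

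$$0\le e^{-\mu}-\prod_e(1-\pi_e)\le\tfrac12\sum_e\pi_e^2\le\tfrac12\pi_*\mu,$$

which proves Eq. (9).

### D. Final upper bound

Put $s=n/\sqrt d$ and $\mu(w)=\sum_{i<j}\Pr(w_{ij}>w)$. Since $\mathbb Ew_{ij}^2\le\mathbb E\operatorname{tr}A_iA_j=1/d$, we have

$$\Pr(w_{ij}>w)\le\frac1{dw^2},\qquad\int_0^\infty w\,\mu(w)\,\mathrm dw\le\frac{s^2}4.\tag{10}$$

Equation (9) gives $\Pr(W>w)\le1-e^{-\mu(w)}+n\mu(w)/(dw^2)$. We integrate this over $w\ge\theta$ and bound the probability by 1 for $w<\theta$. The result is

$$\mathbb EW\le\theta+\frac{ns^2}{4d\theta^3}+\int_0^\infty\big(1-e^{-\mu(w)}\big)\,\mathrm dw.\tag{11}$$

The first two terms add up to $5\theta/4$.

For $0<u\le1$, the tangent to $1-e^{-\mu}$ at $\mu=-\ln u$ gives $1-e^{-\mu}\le u\mu+1-u+u\ln u$. For $u>1$ we have $1-e^{-\mu}\le u\mu$. Taking $u=w/s$ and using Eq. (10), the integral in Eq. (11) is at most

$$\frac1s\cdot\frac{s^2}4+s\int_0^1(1-u+u\ln u)\,\mathrm du=\frac s2.\tag{12}$$

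Because $5/4+\sqrt{1+\sqrt2}<3$, Eqs. (8), (11) and (12) prove the following.

**Result 1.** *For all $3\le n\le d$,*

$$P^Q_{nd}\le\frac1n+\frac1{\sqrt d}\left(\frac12+\frac3{n^{1/4}}\right).\tag{13}$$

For moderate $n$ it is better to use $\|D\|\le\sum_{i<j}\operatorname{tr}A_iA_j$. Together with Eq. (7), this gives

$$\Delta^Q\le\sqrt{\frac{n(n-1)/2+\beta}{d}}.\tag{14}$$

Equation (14) is strictly stronger than Eq. (1) for all $d\ge n\ge10$. Indeed, in that range $\beta^2\le(n-1)(n-2)(2n-3)<(n-1)^2(n-2)^2/4$.

## III. Block-diagonal measurement bases attain the upper bound

Equality in Eq. (12) requires $\mu(w)=\ln(s/w)$ for $w<s$. The overlaps should thus be spread over many scales. We achieve this with blocks of different sizes.

Partition the computational basis into blocks of odd prime sizes and a remainder. On a block of size $p$, let Bob's $i$th basis consist of the vectors

$$\frac1{\sqrt p}\sum_{t=0}^{p-1}\omega^{\,it^2+yt}|t\rangle,\qquad y=0,\dots,p-1,\tag{15}$$

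where $\omega$ is a primitive $p$th root of unity. These vectors are labeled by the symbols of the block. On the remainder, Bob uses the computational basis.

Within a block, bases $i$ and $j$ are unbiased whenever $i\not\equiv j\pmod p$ [13]. Call the pair $\{i,j\}$ *useful* if $x_i$ and $x_j$ lie in a common block, of size $p$ say, and $i\not\equiv j\pmod p$. A useful pair gives

$$\Big\|\sum_kA_k\Big\|\ge\|A_i+A_j\|=1+\frac1{\sqrt p}.\tag{16}$$

The norm is at least 1 for every input.

Fix an integer $R\ge2$, and let $n\to\infty$ and $d/n^2\to\infty$. For $l=1,\dots,R-1$, choose a prime $p_l$ and define $f_l$ and $m_l$ by

$$p_l=(1+o(1))\frac{R^2d}{l^2n^2},\qquad f_l=\frac{2l^2}{R^2}\ln\Big(1+\frac1l\Big),\qquad m_l=\Big\lfloor\frac{f_ld}{p_l}\Big\rfloor.$$

Such primes exist by the prime number theorem. We use $m_l$ blocks of size $p_l$ and call them class $l$. The blocks fit into dimension $d$, since $\sum_lf_l\le\sum_l2l/R^2<1$.

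Both $m_l$ and $p_l$ tend to infinity, and at most a fraction $1/p_l$ of the index pairs are congruent modulo $p_l$. The expected number of useful pairs of class $l$ is therefore

$$(1+o(1))\frac{n^2}2\,m_l\frac{p_l^2}{d^2}\longrightarrow\ln\Big(1+\frac1l\Big).$$

Summing over the classes $l,\dots,R-1$ gives the limit $\ln(R/l)$.

Let $L$ be the largest class containing a useful pair, with $L=0$ if there is none. Two pairs sharing an index are both useful with probability at most $(\max_lp_l/d)^2=O(n^{-4})$. There are $O(n^3)$ such configurations. The upper estimate in Eq. (9) thus gives

$$\Pr(L\ge l)\ge1-\frac lR-o(1),\qquad\text{so}\qquad\mathbb EL\ge\frac{R-1}2-o(1).$$

Since $p_l^{-1/2}=(1+o(1))\,ls/R$, Eq. (16) implies

$$\Delta\ge\Big(\frac{R-1}{2R}-o(1)\Big)\frac n{\sqrt d}.$$

The integer $R$ is arbitrary, so this matches Result 1.

**Result 2.** *If $n\to\infty$ and $d/n^2\to\infty$, then $\sqrt d\,(P^Q_{nd}-1/n)\to1/2$. Orthonormal measurement bases attain this limit, and no arithmetic condition on $d$ is needed.*

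## IV. Proof of the OI-MUBs conjecture for all prime power dimensions

For three MUBs, Miao *et al.* [11] proved that

$$P=\frac13\Big(1+\frac2{\sqrt d}\,\mathbb E\cos\frac\Phi3\Big).\tag{17}$$

Here $\Phi\in[-\pi,\pi)$ is the phase of $\langle\xi_1|\xi_2\rangle\langle\xi_2|\xi_3\rangle\langle\xi_3|\xi_1\rangle$, and $\xi_i$ is the vector selected by $x_i$ from basis $i$. Let $d$ be a power of a prime $p$, and let $N$ be the number of values that $P$ takes on triples of Galois MUBs.

The Galois MUBs [13] are the joint eigenbases of the Weyl operators on the $d+1$ lines through the origin of $\mathbb F_d^2$. They are labeled by $a\in\mathbb F_d\cup\{\infty\}$. Each element of $\mathrm{SL}(2,\mathbb F_d)$ is implemented by a Clifford unitary, which permutes the bases as that element permutes the lines [14].

This action is doubly transitive. The diagonal matrices fix $0$ and $\infty$ and multiply $a$ by an arbitrary nonzero square. Every triple is therefore unitarily equivalent to some $(\infty,0,a)$, and $P$ depends only on whether $a$ is a square. For even $d$ every element is a square, so $N=1$.

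For odd $d$, basis $\infty$ is the computational basis, and basis $a$ consists of

$$|a,y\rangle=\frac1{\sqrt d}\sum_{t\in\mathbb F_d}\chi(at^2+yt)|t\rangle,\qquad\chi(t)=e^{2\pi\mathrm i\operatorname{Tr}(t)/p},$$

where $\operatorname{Tr}$ is the field trace. The normalized Gauss sum $g_a=d^{-1/2}\sum_t\chi(at^2)$ satisfies $g_a=\eta(a)g_1$ and $g_1^2=\eta(-1)$, where $\eta$ is the quadratic character [15]. Completing the square in $\langle x|0,y\rangle\langle0,y|a,z\rangle\langle a,z|x\rangle$ gives

$$e^{\mathrm i\Phi}=g_a\,\chi(-au^2),\qquad u=x+\frac{z-y}{2a}.\tag{18}$$

The variable $u$ is uniform on $\mathbb F_d$. In particular, $\mathbb E\cos\Phi=|g_a|^2/\sqrt d=1/\sqrt d$.

If $d\equiv3\pmod4$, the map $a\mapsto-a$ exchanges squares and nonsquares and conjugates $g_a\chi(-au^2)$. Both classes then give the same value in Eq. (17), so $N=1$.

If $d\equiv1\pmod4$, then $g_a=+1$ on one class and $g_a=-1$ on the other. Write $\mathbb E_\pm$ for the corresponding averages. We must show that

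$$\delta=\mathbb E_+\cos(\Phi/3)-\mathbb E_-\cos(\Phi/3)\ne0.$$

By Eq. (18), $\Phi=\pi r/p$ for an integer $r$ that is even in the first class and odd in the second. With $\zeta=e^{\mathrm i\pi/(3p)}$ we have $\cos(\Phi/3)=(\zeta^r+\zeta^{-r})/2$. All the probabilities are rational, so $\delta\in\mathbb Q(\zeta)$.

Since $\gcd(3p-2,6p)=1$, this field has an automorphism $\sigma$ with $\sigma(\zeta)=\zeta^{3p-2}=-\zeta^{-2}$. It maps $\cos(\Phi/3)$ to $(-1)^r\cos(2\Phi/3)$. Using $\cos(2\Phi/3)\ge\cos\Phi$ for $|\Phi|\le\pi$, we obtain

$$\sigma(\delta)=\mathbb E_+\cos\frac{2\Phi}3+\mathbb E_-\cos\frac{2\Phi}3\ge\frac2{\sqrt d}>0.$$

Hence $\delta\ne0$.

**Result 3.** *For every prime power $d$, $N=2$ if $d\equiv1\pmod4$, and $N=1$ otherwise.*

## V. No MUBs are the optimal measurement bases for many inputs

We now allow arbitrary MUBs. Write $A_i=|\xi_i\rangle\langle\xi_i|$, and let $G_{ij}=\langle\xi_i|\xi_j\rangle$ be the Gram matrix. Then $\Delta=\mathbb E\lambda_{\max}(G-I)$. Spectra of similar random Gram matrices were studied in Refs. [16,17].

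### A. An explicit counterexample

For MUBs, $D_i=(n-1)A_i/d$. Equation (7) then gives

$$\Delta^M\le\sqrt{(n-1+\beta)/d}\qquad(3\le n\le d).\tag{19}$$

Take $n=40$ and the prime $d=601$, so that $n$ MUBs exist. Then $\beta<251$ and $\Delta^M<\sqrt{290/601}<0.70$. In contrast, Eq. (5) gives $\Delta^C\ge1-e^{-780/601}>0.72$. Every set of 40 MUBs in dimension 601 thus performs worse than the classical code.

### B. Many inputs in any dimension

We adapt the decoupling method that Tropp used for random subdictionaries [17]. We also use the matrix Chernoff bound [18, Theorem 5.1.1]: independent positive semidefinite $r\times r$ matrices with $\|X_j\|\le\Lambda$ satisfy

$$\mathbb E\Big\|\sum_jX_j\Big\|\le(e-1)\Big\|\sum_j\mathbb EX_j\Big\|+\Lambda\ln r.\tag{20}$$

Put $\kappa=\mathbb E\|G-I\|$. Let $S$ be an independent uniform subset of $\{1,\dots,n\}$, and let $V_S$ be the matrix with columns $\xi_i$, $i\in S$. Each pair of indices is separated by $S$ with probability $1/2$. Thus $G-I$ is twice the average of the matrices that keep only the entries across the cut. By convexity,

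$$\kappa^2\le4\,\mathbb E\|V_S^\dagger V_{S^c}\|^2=4\,\mathbb E\Big\|\sum_{j\notin S}V_S^\dagger A_jV_S\Big\|.$$

Condition on $S\ne\emptyset$ and on the inputs in $S$. The summands are then independent. Each has norm $|S|/d$ by unbiasedness, and each has mean $V_S^\dagger V_S/d$.

We apply Eq. (20) and average. For each $S$ we have $\mathbb E\|V_S^\dagger V_S\|\le1+\kappa$, and $\mathbb E|S|=\mathbb E|S^c|=n/2$. This gives

$$\kappa^2\le\frac{2n}d\big[(e-1)(1+\kappa)+\ln n\big].$$

Solving for $\kappa$, we find that whenever $n$ MUBs exist,

$$\Delta^M\le\frac{4n}d+\sqrt{\frac{2n(\ln n+2)}d}.\tag{21}$$

Consider any sequence of pairs $(n,d)$ with $n\to\infty$ for which $n$ MUBs exist. We show that $\Delta^M/\Delta^Q\to0$. By passing to subsequences, it suffices to treat three cases.

First, suppose $d/n^2\to\infty$. Result 2 and Eq. (21) give $\Delta^M/\Delta^Q=O(\sqrt{\ln n/n})$.

Second, suppose $n\ln^2n<d=O(n^2)$. Equation (21) gives $\Delta^M\to0$, while Eq. (5) keeps $\Delta^C$ bounded away from zero.

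Third, suppose $n-1\le d\le n\ln^2n$. Equation (21) gives $\Delta^M=O(\sqrt{\ln n})$. Put $k=\lceil(\ln n)^{2/3}\rceil$. A given symbol occurs exactly $k$ times in Alice's string with probability

$$q=\binom nkd^{-k}\Big(1-\frac1d\Big)^{n-k}\ge\frac14(k\ln^2n)^{-k}=n^{-o(1)}.$$

For multinomial counts, the probability that all counts are below $k$ is at most the product of the individual probabilities [19]. It is thus at most $(1-q)^d\to0$. Hence $\Delta^C\ge(1-o(1))(\ln n)^{2/3}$, which dominates $\Delta^M$.

**Result 4.** *As $n\to\infty$, $\Delta^M/\Delta^Q\to0$ uniformly over all dimensions in which $n$ MUBs exist. In particular, there is an absolute constant $n_0$ such that no set of $n\ge n_0$ MUBs is optimal in any dimension.*

For $d\ge n^2$, Eq. (5) gives $\Delta^C=\Omega(n^2/d)$. Together with Eq. (21) and the last two cases, this shows that all MUBs eventually lose to the classical code whenever $n\to\infty$ and $d=o(n^3/\ln n)$.

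### C. Fifteen inputs suffice in high dimension

Now fix $n\ge15$ and let $d\to\infty$. Use the bases of Eq. (15) with $m$ equal blocks, whose size is the largest prime not exceeding $d/m$. The remainder has size $o(d)$. Equation (16) gives

$$\liminf_{d\to\infty}\sqrt d\,\Delta^Q\ge b:=\sqrt m\left[1-\prod_{j=1}^{n-1}\Big(1-\frac jm\Big)\right].\tag{22}$$

To bound MUBs more sharply, put $v=n-1$ and $H=\sqrt d\,(G-I)$. The off-diagonal entries of $H$ have modulus 1. We use the non-backtracking polynomials of random matrix theory [20],

$$F_0=1,\qquad F_1=z,\qquad F_2=z^2-v,\qquad F_3=z^3-(2v-1)z.$$

Since $H_{ij}H_{ji}=1$ for $i\ne j$, the entry $F_a(H)_{ij}$ is a sum over the non-backtracking walks of length $a$ from $i$ to $j$ in the complete graph. Each walk is weighted by the product of its entries of $H$. For $a\le3$, no such walk repeats an edge.

Expand $\mathbb E\operatorname{tr}F_a(H)F_{a'}(H)$ as a sum over pairs of walks with the same starting point and the same end point. If their edge sets differ, some edge $\{i,j\}$ occurs exactly once. Condition on all inputs except $x_i$ and $x_j$. The term then has the form $\phi(x_i)H_{ij}\psi(x_j)$ with $|\phi|=|\psi|=1$. Its mean is $d^{-3/2}$ times the inner product of two vectors of norm $\sqrt d$, so it has modulus at most $d^{-1/2}$.

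If the edge sets agree, the walks are either equal or are the two orientations of a triangle. There are $nv(v-1)$ pairs of the latter kind, each contributing at most 1 in modulus. Hence, uniformly over all MUBs,

$$\mathbb E\operatorname{tr}F_a(H)F_{a'}(H)=o(1)\quad(a\ne a'),\qquad\mathbb E\operatorname{tr}F_a(H)^2\le nh_a+o(1),\tag{23}$$

where $(h_0,h_1,h_2,h_3)=\big(1,\ v,\ v(v-1),\ v^2(v-1)\big)$.

Fix $\ell\ge\sqrt{2v-1}$ and define $f(z)=\sum_aF_a(\ell)F_a(z)/h_a$. Its value at $\ell$ is

$$C=1+\frac{\ell^2}v+\frac{(\ell^2-v)^2}{v(v-1)}+\frac{\ell^2(\ell^2-2v+1)^2}{v^2(v-1)}.$$

All $F_a(\ell)$ are nonnegative, so $f$ is convex on $[0,\infty)$, and $f'(\ell)>0$. The eigenvalue $\lambda=\lambda_{\max}(H)$ is nonnegative because $\operatorname{tr}H=0$. If $\mathbb E\lambda\ge\ell$, the tangent to $f$ at $\ell$ gives $\mathbb Ef(\lambda)\ge C$. Equation (23) then implies

$$C^2\le\mathbb Ef(\lambda)^2\le\mathbb E\operatorname{tr}f(H)^2\le nC+o(1).$$

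Consequently, if $C>n$, then $\sqrt d\,\Delta^M<\ell$ for all sufficiently large $d$. It remains to choose $m$ and $\ell$ with $b>\ell$ and $C>n$.

For $n\ge18$, take $m=\lceil2nv/5\rceil$ and $\ell^2=nv/5$. Then $nv/(2m)>1.23$, so

$$b^2>\frac{2nv}5\big(1-e^{-1.23}\big)^2>\frac{nv}5=\ell^2.$$

With $u=n/5\ge3.6$, we also have

$$C\ge1+u+(u-1)^2+u(u-2)^2=(u-1)^3+3>5u=n.$$

For $n=15,16,17$, we bound the product in Eq. (22) using $\ln(1-t)\le-t-t^2/2$ and make the following choices.

| $n$ | $m$ | $\ell^2$ | lower bound on $b^2$ | lower bound on $C$ |
|---|---|---|---|---|
| 15 | 85 | 45 | 45.1 | 15.2 |
| 16 | 100 | 50 | 51.3 | 17.1 |
| 17 | 100 | 55 | 58.0 | 19.0 |

All these choices satisfy $\ell^2\ge2v-1$, $b>\ell$ and $C>n$.

**Result 5.** *For every $n\ge15$ and all sufficiently large $d$, block-diagonal bases strictly outperform every set of $n$ MUBs.*

## VI. Conclusion

We have shown that the maximum success probability of $n^{(d)}\to1$ QRACs is $1/n+(1/2+o(1))/\sqrt d$ when $1\ll n\ll\sqrt d$. In this regime the largest pairwise overlap determines the optimum, and block-diagonal bases with varying block sizes attain it. We have also proved the conjectured OI-MUBs pattern for Galois MUBs in every prime power dimension.

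For many inputs, MUBs are not the optimal measurement bases, however they are constructed, and they can even lose to the classical code. Apart from the example $(n,d)=(40,601)$, we have not made the thresholds in Results 4 and 5 explicit. Our arguments do not decide whether some set of MUBs is optimal for $3\le n\le14$, so the question of Ref. [11] remains open for triples. The optimum at $n$ of order $\sqrt d$ also remains to be determined.
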